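\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\half}{{1/2}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\!\left[\genfrac{}{}{0pt}{}{#3}{#4};#5\right]}

\begin{document}

\title[Elementary integrals and variants of MZV's]{Elementary integrals and two theorems of Au and Charlton \\ on variants of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems which Au and Charlton obtained by creative telescoping. Their ${}_6F_5$ identity, which evaluates $\zeta^\half(\{\overline{2}\}^n,3)$ and $\zeta^\star(\{1,3\}^n,1,2)$, turns out to be Parseval's formula for a sine and a cosine. Their evaluation of $t^\half(2,\{1\}^n,2)$ reduces to Frullani's integral after a change of variables. Both proofs are carried out by hand, and neither needs the answer to be known in advance.
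\end{abstract}

\maketitle

\section{Introduction}

For positive integers $s_1,\ldots,s_d$ with $s_d\geq2$, the multiple zeta value (MZV) $\zeta(s_1,\ldots,s_d)$ is the sum of $k_1^{-s_1}\cdots k_d^{-s_d}$ over all integers $1\leq k_1<\cdots<k_d$. Allowing equalities gives the star value $\zeta^\star(s_1,\ldots,s_d)$. Halfway between the two, in Yamamoto's interpolation \cite{Yamamoto}, lie the values
\begin{equation}\label{eqn:zhalf}
\zeta^\half(s_1,\ldots,s_d)\coloneqq\sum_{1\leq k_1\leq\cdots\leq k_d}\frac{2^{-\#\{i\,:\,k_i=k_{i+1}\}}}{k_1^{s_1}\cdots k_d^{s_d}}\,.
\end{equation}
A bar over $s_i$ inserts the sign $(-1)^{k_i}$ into the summand, and $\{\cdots\}^n$ denotes a string repeated $n$ times. Restricting \eqref{eqn:zhalf} to odd $k_1,\ldots,k_d$ defines $t^\half(s_1,\ldots,s_d)$, the corresponding version of Hoffman's multiple $t$ values \cite{Hoffman}. In depth one this is $t(s)=(1-2^{-s})\zeta(s)$.

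Only special families of these numbers are known to reduce to Riemann zeta values. A famous example is Zagier's evaluation \cite{Zagier} of $\zeta(\{2\}^a,3,\{2\}^b)$. Au and Charlton \cite{AC} revisited this and other known cases by creative telescoping, and went on to prove two new theorems.

The first \cite[Theorem 4.1]{AC} expresses a two-parameter combination of ${}_6F_5$ series through digamma and trigonometric functions. It is the source of their formulae for $\zeta^\half(\{\overline2\}^n,3)$, for $\zeta^\half(3,\{\overline2\}^n)$, and for several star values containing $\{1,3\}^n$. Their proof starts from the closed form, and uses two large Wilf--Zeilberger certificates to show that the difference of the two sides is periodic in each parameter. A further telescoping sum removes the poles, and growth estimates then force the difference to be constant.

The second \cite[Theorem 5.1]{AC} evaluates $t^\half(2,\{1\}^n,2)$, and settles a conjecture of Charlton and Hoffman \cite{CH}. Here the proof rests on a computer-generated second order recurrence for a double series. Euler--Maclaurin asymptotics, meromorphic continuation and growth estimates determine the solution up to six constants, which are fixed using tabulated values of low weight. Au and Charlton ask for a more conceptual argument \cite[Remark 5.4]{AC}.

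Related evaluations have since been obtained from iterated beta integrals \cite{HS,CHS}, and Charlton \cite{Charlton} has treated the analogous value $\zeta^\half(2,\{1\}^n,2)$. For the two theorems themselves, we know of no proofs other than those in \cite{AC}. \medskip

The purpose of this note is to prove both theorems, in full, by direct integration. For the first, we show that the two ${}_6F_5$ series are the odd and the even terms in the Parseval expansion of
\[
-\frac18\int_0^\pi\Bigl(1-\frac{\sin x(\pi-2\phi)}{\sin\pi x}\Bigr)\Bigl(1-\frac{\cos y(\pi-2\phi)}{\cos\pi y}\Bigr)\cot\frac\phi2\dd\phi\,.
\]
The closed form then comes from writing the product of a sine and a cosine as a sum. For the second, we start from the triple integral proposed in \cite[Remark 5.4]{AC}, and take the argument of its logarithm as a new variable. Every integration then becomes elementary. No result of \cite{AC} is used in either proof, and neither is any hypergeometric summation theorem or any relation among MZV's.

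Some of the ideas have precedents. Evaluating hypergeometric series by Fourier--Legendre expansions and Parseval's formula is an established technique; see for example \cite{CDS,Cantarini,MHZhao}. Cotangent integrals are the basis of the elementary proof of Zagier's formula by Lai, Lupu and Orr \cite{LLO}, which is the closest in spirit to our first proof. The lemmas of Section~\ref{sec:prelim} are essentially classical. Our contribution is to recognise the ${}_6F_5$ combination as the inner product above, and to evaluate the triple integral. \medskip

In Section~\ref{sec:prelim} we set up the Parseval formula, and compute the data it needs for two trigonometric functions. Section~\ref{sec:6F5} proves the ${}_6F_5$ identity (Theorem~\ref{thm:6F5}). Section~\ref{sec:t}, which can be read independently, evaluates $t^\half(2,\{1\}^n,2)$ (Theorem~\ref{thm:t}).

\section{Preliminaries}\label{sec:prelim}

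We use the following textbook properties of the Legendre polynomials $P_n(\xi)$ \cite[\S4.7]{Szego}. The polynomial $P_n$ has degree $n$, is orthogonal on $[-1,1]$ to all polynomials of lower degree, and satisfies $P_n(1)=1$ and $P_n(-\xi)=(-1)^nP_n(\xi)$. Moreover, with $P_{-1}=0$,
\begin{gather}
(1-\xi^2)P_n'=n(P_{n-1}-\xi P_n)=(n+1)(\xi P_n-P_{n+1})\,,\label{eqn:leg1}\\
P_{n+1}'-P_{n-1}'=(2n+1)P_n\,.\label{eqn:leg2}
\end{gather}
Throughout, $\xi=\cos\phi$ with $0\leq\phi\leq\pi$, and $p_n(\phi)\coloneqq P_n(\cos\phi)$.

\subsection{A Parseval formula for the cotangent weight}

For a real $C^1$ function $U$ on $[0,\pi]$ with $U(0)=0$, put
\[
J(U)\coloneqq\frac12\int_0^\pi U(\phi)\cot\frac\phi2\dd\phi\,,\qquad
\alpha_n(U)\coloneqq\frac12\int_0^\pi U'(\phi)\,p_n(\phi)\dd\phi\,.
\]
The next lemma is Parseval's formula for the Jacobi polynomials $P_n^{(1,0)}$, in a form suited to our purpose.

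\begin{lemma}\label{lem:parseval}
For any two such functions $U$ and $V$,
\[
J(UV)=\sum_{\ell\geq1}\frac1\ell\bigl(\alpha_{\ell-1}(U)+\alpha_\ell(U)\bigr)\bigl(\alpha_{\ell-1}(V)+\alpha_\ell(V)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $q_\ell\coloneqq p_{\ell-1}-p_\ell$ for $\ell\geq1$. By \eqref{eqn:leg1} we have $(1-\xi^2)(P_{\ell-1}+P_\ell)'=\ell(1+\xi)(P_{\ell-1}-P_\ell)$, that is, $(p_{\ell-1}+p_\ell)'=-\ell\,q_\ell\cot\frac\phi2$. Since $U$ vanishes at $0$ and $p_{\ell-1}+p_\ell$ vanishes at $\pi$, integration by parts gives
\begin{equation}\label{eqn:coeff}
\ell\,J(Uq_\ell)=\alpha_{\ell-1}(U)+\alpha_\ell(U)\,.
\end{equation}
It therefore suffices to show that the functions $\sqrt\ell\,q_\ell$ form an orthonormal basis of $L^2\bigl([0,\pi],\frac12\cot\frac\phi2\dd\phi\bigr)$.

By orthogonality, $\alpha_n(q_k)=\frac12\int_{-1}^1(P_k-P_{k-1})'P_n\dd\xi$ vanishes for $n\geq k$, and equals $\frac12[P_kP_{k-1}]_{-1}^1=1$ for $n=k-1$. So \eqref{eqn:coeff} gives $\ell\,J(q_kq_\ell)=\delta_{k,\ell}$ for $k\leq\ell$, which is orthonormality. For completeness, note that division by $1-\xi$ is an isometry onto $L^2\bigl([-1,1],\frac12(1-\xi)\dd\xi\bigr)$. It takes $q_\ell$ to a polynomial of degree exactly $\ell-1$, and polynomials are dense in this space by Weierstrass' theorem.
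\end{proof}

\subsection{A sine and a cosine}

For $0<z<\frac12$, consider the functions
\[
U_z(\phi)\coloneqq1-\frac{\sin z(\pi-2\phi)}{\sin\pi z}\,,\qquad
V_z(\phi)\coloneqq1-\frac{\cos z(\pi-2\phi)}{\cos\pi z}\,,
\]
which vanish at $\phi=0$. If $h''=-4z^2h$ and $k\geq1$ is an integer, two integrations by parts show that $(k^2-4z^2)\int_0^\pi h\sin k\phi\dd\phi=k\bigl(h(0)-(-1)^kh(\pi)\bigr)$. Hence
\begin{equation}\label{eqn:sine}
\int_0^\pi U_z\sin k\phi\dd\phi=
\begin{dcases}\frac2k&\text{$k$ odd,}\\ \frac{-2k}{k^2-4z^2}&\text{$k$ even,}\end{dcases}
\qquad
\int_0^\pi V_z\sin k\phi\dd\phi=
\begin{dcases}\frac2k-\frac{2k}{k^2-4z^2}&\text{$k$ odd,}\\ 0&\text{$k$ even.}\end{dcases}
\end{equation}
Following Zagier \cite{Zagier}, we introduce the meromorphic function
\[
A(z)\coloneqq\sum_{j\geq1}\Bigl(\frac{j}{j^2-z^2}-\frac1j\Bigr)\,,
\]
whose Taylor series at $0$ is $\sum_{r\geq1}\zeta(2r+1)z^{2r}$.

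\begin{lemma}\label{lem:cot}
We have $J(U_z)=2\log2-A(z)$ and $J(V_z)=A(z)-2A(2z)$.
\end{lemma}

\begin{proof}
Let $W$ be $U_z$ or $V_z$. As $W/\sin\frac\phi2$ is bounded, the identity
\[
\sum_{k=1}^N\sin k\phi=\frac12\cot\frac\phi2-\frac{\cos(N+\frac12)\phi}{2\sin\frac\phi2}
\]
and the Riemann--Lebesgue lemma give $J(W)=\sum_{k\geq1}\int_0^\pi W\sin k\phi\dd\phi$. By \eqref{eqn:sine},
\begin{align*}
J(U_z)&=\sum_{j\geq1}\Bigl(\frac2{2j-1}-\frac{j}{j^2-z^2}\Bigr)=2\log2-A(z)\,,\\
J(V_z)&=-2\sum_{k\text{ odd}}\Bigl(\frac{k}{k^2-4z^2}-\frac1k\Bigr)=-2\bigl(A(2z)-\tfrac12A(z)\bigr)\,.\qedhere
\end{align*}
\end{proof}

Next define rational functions $c_n(z)$ by
\begin{equation}\label{eqn:cn}
c_{-1}(z)=c_0(z)=1\,,\qquad c_{n+1}(z)=\frac{n^2-4z^2}{(n+1)^2-4z^2}\,c_{n-1}(z)\quad(n\geq0)\,.
\end{equation}

\begin{lemma}\label{lem:alpha}
For even $n\geq0$ we have $\alpha_n(U_z)=c_n(z)$ and $\alpha_n(V_z)=0$. For odd $n\geq1$ we have $\alpha_n(U_z)=0$ and $\alpha_n(V_z)=c_n(z)$.
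\end{lemma}

\begin{proof}
The reflection $\phi\mapsto\pi-\phi$ multiplies $U_z'$, $V_z'$ and $p_n$ by $1$, $-1$ and $(-1)^n$ respectively, which gives the zero values. Also $\alpha_0(U_z)=\frac12U_z(\pi)=1$, and $\alpha_1(V_z)=\frac12\int_0^\pi V_z\sin\phi\dd\phi=c_1(z)$ by \eqref{eqn:sine}. It remains to check that both sequences $\alpha_n$ obey the recursion \eqref{eqn:cn} for $n\geq1$.

Let $D\coloneqq p_{n+1}-p_{n-1}$. By \eqref{eqn:leg2} we have $D'=-(2n+1)p_n\sin\phi$, so both $D$ and $D'$ vanish at $0$ and $\pi$. Differentiating again,
\[
D''=(2n+1)\bigl((1-\xi^2)P_n'-\xi P_n\bigr)=n^2p_{n-1}-(n+1)^2p_{n+1}\,,
\]
where we added $n$ times the first formula in \eqref{eqn:leg1} to $n+1$ times the second. If $h$ is $U_z'$ or $V_z'$, then $h''=-4z^2h$, and so $\int_0^\pi hD''\dd\phi=-4z^2\int_0^\pi hD\dd\phi$. This reads
\[
n^2\alpha_{n-1}-(n+1)^2\alpha_{n+1}=-4z^2(\alpha_{n+1}-\alpha_{n-1})\,,
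\]
which is the required recursion.
\end{proof}

\section{Results on the \texorpdfstring{${}_6F_5$}{6F5} series and \texorpdfstring{$\zeta^\half(\{\overline2\}^n,3)$}{zeta-half values}}\label{sec:6F5}

Write $(a)_m=a(a+1)\cdots(a+m-1)$, and recall that ${}_6F_5$ at argument $1$, with upper parameters $a_i$ and lower parameters $b_j$, is the sum of $(a_1)_m\cdots(a_6)_m/\bigl((b_1)_m\cdots(b_5)_m\,m!\bigr)$ over $m\geq0$. The combination studied by Au and Charlton is
\begin{align*}
f(x,y)\coloneqq{}&-\frac{y^2}{4y^2-1}\cdot\pFq{6}{5}{\frac12,\,1,\,\frac12-x,\,\frac12+x,\,1-y,\,1+y}{\frac32,\,1-x,\,1+x,\,\frac32-y,\,\frac32+y}{1}\\
&-\frac{(4x^2-1)y^2}{8(x^2-1)(4y^2-1)}\cdot\pFq{6}{5}{1,\,1,\,\frac32-x,\,\frac32+x,\,1-y,\,1+y}{2,\,2-x,\,2+x,\,\frac32-y,\,\frac32+y}{1}\,.
\end{align*}
Its terms are defined on the connected open set
\[
\Omega\coloneqq\bigl\{(x,y)\in\mathbb{C}^2 : x\notin\mathbb{Z}\setminus\{0\},\ y\notin\tfrac12+\mathbb{Z}\bigr\}\,.
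\]
Abbreviating $(a-z)_m(a+z)_m$ to $(a\pm z)_m$, we read off from \eqref{eqn:cn} that
\[
c_{2m}(x)=\frac{(\frac12\pm x)_m}{(1\pm x)_m}\,,\quad
c_{2m+2}(x)=\frac{4x^2-1}{4(x^2-1)}\,\frac{(\frac32\pm x)_m}{(2\pm x)_m}\,,\quad
c_{2m+1}(y)=\frac{4y^2}{4y^2-1}\,\frac{(1\pm y)_m}{(\frac32\pm y)_m}\,.
\]
Since $(\frac12)_m/(\frac32)_m=1/(2m+1)$ and $(1)_m/(2)_m=1/(m+1)$, we have, term by term,
\begin{equation}\label{eqn:fseries}
-4f(x,y)=\sum_{m\geq0}\Bigl(\frac{c_{2m}(x)\,c_{2m+1}(y)}{2m+1}+\frac{c_{2m+2}(x)\,c_{2m+1}(y)}{2m+2}\Bigr)\,.
\end{equation}
The multiplier in \eqref{eqn:cn} is $\frac{n-1}{n+1}\bigl(1+O(n^{-2})\bigr)$ as $n\to\infty$. So $c_{2m}(x)$ and $c_{2m+1}(y)$ are $O(1/m)$ locally uniformly on $\Omega$, and $f$ is holomorphic there.

\begin{theorem}[{Au--Charlton \cite[Theorem 4.1]{AC}}]\label{thm:6F5}
Put $T\coloneqq\cot\pi x\tan\pi y$. On all of $\Omega$, with removable singularities filled in, we have
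\begin{equation}\label{eqn:Aform}
8f(x,y)=2A(x)-2A(y)+4A(2y)-(1+T)A(x+y)-(1-T)A(x-y)\,.
\end{equation}
Equivalently, in terms of $\psi=\Gamma'/\Gamma$ and Euler's constant $\gamma$,
\begin{equation}\label{eqn:psiform}
\begin{aligned}
f(x,y)={}&\frac{1+T}8\psi(1+x+y)+\frac{1-T}8\psi(1+x-y)-\frac14\psi(1+x)+\frac14\psi(1+y)\\
&-\frac12\psi(1+2y)+\frac1{8x}-\frac\gamma4+\frac\pi8\tan\pi y-\frac{1+T}{16(x+y)}-\frac{1-T}{16(x-y)}\,.
\end{aligned}
\end{equation}
\end{theorem}

The form stated in \cite{AC} is \eqref{eqn:psiform}. Before the proof, we recall the application made there, for which \eqref{eqn:Aform} is the more convenient form.

\begin{corollary}\label{cor:zeta}
For $|x|<\frac12$, and $T=\ii\cot\pi x\tanh\pi x$,
\[
\sum_{n\geq0}\zeta^\half(\{\overline2\}^n,3)\,(8x^2)^{n+1}=(1+T)A(x+\ii x)+(1-T)A(x-\ii x)-2A(x)+2A(\ii x)-4A(2\ii x)\,.
\]
In particular, $\zeta^\half(\{\overline2\}^n,3)$ is a polynomial in Riemann zeta values.
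\end{corollary}

\begin{proof}
Put $w_k=(-1)^k4x^2$. Fixing the last summation index $\ell$ in \eqref{eqn:zhalf}, and summing a geometric series for each $k\leq\ell$, turns the left hand side into
\[
\sum_{\ell\geq1}\frac{8x^2}{\ell(\ell^2-w_\ell)}\prod_{k=1}^{\ell-1}\frac{k^2+w_k}{k^2-w_k}
=\sum_{\ell\geq1}\frac2\ell\prod_{k=1}^{\ell}\frac{(k-1)^2-w_k}{k^2-w_k}\,.
\]
Separating even and odd $k$, we see from \eqref{eqn:cn} and \eqref{eqn:fseries} that this is $-8f(x,\ii x)$.
\end{proof}

\begin{remark}
Zhao's generalised two-one theorem \cite{Zhao} contains the relation $\zeta^\star(\{1,3\}^n,1,2)=2^{2n+1}\zeta^\half(\{\overline2\}^{2n},3)$, so Corollary~\ref{cor:zeta} evaluates these star values too. The explicit coefficients, and the companion families arising from $f(\ii x,x)$, are deduced from the theorem in \cite[\S4]{AC}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:6F5}]
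By the identity theorem we may take $x,y$ real, with $0<y<x<\frac14$. Apply Lemma~\ref{lem:parseval} to $U_x$ and $V_y$. By Lemma~\ref{lem:alpha}, the terms $\ell=2m+1$ and $\ell=2m+2$ are exactly the two summands in \eqref{eqn:fseries}, so
\[
-4f(x,y)=J(U_xV_y)\,.
\]
Now
\begin{equation}\label{eqn:T}
1\pm T=\frac{\sin\pi(x\pm y)}{\sin\pi x\cos\pi y}\,,
\end{equation}
so the formula $2\sin x\theta\cos y\theta=\sin(x+y)\theta+\sin(x-y)\theta$, at $\theta=\pi-2\phi$, says that
\[
2(1-U_x)(1-V_y)=(1+T)(1-U_{x+y})+(1-T)(1-U_{x-y})\,.
\]
Expanding,
\[
-2U_xV_y=(1+T)U_{x+y}+(1-T)U_{x-y}-2U_x-2V_y\,.
\]
Apply $J$ to both sides and use Lemma~\ref{lem:cot}. The terms in $\log2$ cancel, and we obtain \eqref{eqn:Aform}.

To pass to \eqref{eqn:psiform}, put $\Psi(z)\coloneqq\psi(1+z)+\gamma-\frac1{2z}$. Eight times the right hand side of \eqref{eqn:psiform} is
\begin{equation}\label{eqn:Psi}
(1+T)\Psi(x+y)+(1-T)\Psi(x-y)-2\Psi(x)+2\Psi(y)-4\Psi(2y)+\pi\tan\pi y\,.
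\end{equation}
The expansions $\psi(1+z)+\gamma=\sum_{j\geq1}\bigl(\frac1j-\frac1{j+z}\bigr)$ and $\frac\pi2\cot\pi z=\frac1{2z}-\sum_{j\geq1}\frac{z}{j^2-z^2}$ show that $\Psi(z)=-A(z)-\frac\pi2\cot\pi z$. When we substitute this into \eqref{eqn:Psi}, the cotangents cancel against $\pi\tan\pi y$, because
\[
(1+T)\cot\pi(x+y)+(1-T)\cot\pi(x-y)=2\cot\pi x
\]
by \eqref{eqn:T}, and $\cot\pi y-2\cot2\pi y=\tan\pi y$. What remains is the right hand side of \eqref{eqn:Aform}.
\end{proof}

\section{Results on the interpolated value \texorpdfstring{$t^\half(2,\{1\}^n,2)$}{t-half(2,1,...,1,2)}}\label{sec:t}

We come to the second theorem, whose proof needs only calculus.

\begin{theorem}[{Au--Charlton \cite[Theorem 5.1]{AC}}]\label{thm:t}
For every integer $n\geq0$,
\[
t^\half(2,\{1\}^n,2)=\frac{n+3}{2^{n+2}}\,t(n+4)=\frac{n+3}{2^{n+2}}\Bigl(1-\frac1{2^{n+4}}\Bigr)\zeta(n+4)\,.
\]
\end{theorem}

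\begin{remark}
Charlton and Hoffman proved this for even $n$, and conjectured it for odd $n$ \cite[Conjecture 3.10]{CH}. The parity of $n$ plays no role below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
All the series and integrals which we interchange have non-negative terms, so Tonelli's theorem applies throughout. For $0<\lambda\leq1$ put $L_j(\lambda)\coloneqq\log^j(1/\lambda)/j!$, so that
\[
\lambda L_{j+1}'(\lambda)=-L_j(\lambda)\,,\qquad\int_0^1\lambda^{k-1}L_j(\lambda)\dd\lambda=\frac1{k^{j+1}}\,.
\]

We first derive the integral representation. Consider two operations on series $h(u)=\sum_kh_ke^{-ku}$, where $k$ runs over the positive odd integers. The integration $(Ih)(u)\coloneqq\int_u^\infty h(v)\dd v$ replaces $h_k$ by $h_k/k$. The multiplication $C$ by $\frac12\coth u=\frac12+e^{-2u}+e^{-4u}+\cdots$ replaces $h_k$ by $\frac12h_k+\sum_{j<k}h_j$. So, by definition, $t^\half(2,\{1\}^n,2)$ is the value at $0$ of $I(IC)^{n+1}I^2$ applied to $\sum_ke^{-ku}=1/(2\sinh u)$. That is,
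\begin{equation}\label{eqn:triple}
\begin{aligned}
S\coloneqq2^{n+2}\,t^\half(2,\{1\}^n,2)
&=\int_{u>v>u_1>\cdots>u_{n+1}>w>0}\frac{\mathrm{d}u}{\sinh u}\dd v\,\Bigl(\prod_{i=1}^{n+1}\coth u_i\dd u_i\Bigr)\dd w\\
&=\int_{u>v>w>0}L_{n+1}\Bigl(\frac{\sinh w}{\sinh v}\Bigr)\frac{\mathrm{d}u\dd v\dd w}{\sinh u}\,.
\end{aligned}
\end{equation}

Substitute $a=\sinh u$, $b=\sinh v$ and $\lambda=\sinh w/\sinh v$, and write $\rho(s)\coloneqq(1+s^2)^{-1/2}$. Then
\[
S=\int_0^\infty\frac{\rho(a)}a\int_0^ab\,\rho(b)\int_0^1\rho(\lambda b)\,L_{n+1}(\lambda)\dd\lambda\dd b\dd a\,.
\]
Direct differentiation gives
\[
\frac{\partial}{\partial\lambda}\bigl(\lambda\rho(\lambda b)\bigr)=\rho(\lambda b)^3\,,\qquad
\frac{\partial}{\partial b}\,\frac{\rho(\lambda b)}{\rho(b)}=(1-\lambda^2)\,b\,\rho(b)\,\rho(\lambda b)^3\,.
\]
By the first formula and an integration by parts, the innermost integral equals $\int_0^1\rho(\lambda b)^3L_{n+2}(\lambda)\dd\lambda$. There are no boundary terms, since $\lambda L_{n+2}(\lambda)$ tends to $0$ at both ends. The second formula now performs the integration over $b$, and leaves
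\[
S=\int_0^1\frac{L_{n+2}(\lambda)}{1-\lambda^2}\int_0^\infty\frac{\rho(\lambda a)-\rho(a)}a\dd a\dd\lambda\,.
\]
The inner integral is Frullani's: as $\varepsilon\to0$ and $R\to\infty$,
\[
\int_\varepsilon^R\frac{\rho(\lambda a)-\rho(a)}a\dd a=\int_\lambda^1\frac{\rho(\varepsilon s)-\rho(Rs)}s\dd s\longrightarrow\log\frac1\lambda\,.
\]
Since $\log(1/\lambda)\,L_{n+2}(\lambda)=(n+3)L_{n+3}(\lambda)$, we conclude that
\[
S=(n+3)\int_0^1\frac{L_{n+3}(\lambda)}{1-\lambda^2}\dd\lambda=(n+3)\sum_{k\text{ odd}}\frac1{k^{n+4}}=(n+3)\,t(n+4)\,.\qedhere
\]
\end{proof}

\begin{remark}
In the coordinates $e^{-u},e^{-v},e^{-w}$, the integral \eqref{eqn:triple} is the one written down in \cite[Remark 5.4]{AC}, where a primitive in multiple polylogarithms of fixed depth was sought. Integrating over $\lambda$ last removes the need for such a primitive, because $n$ then occurs only in a factor which is constant during the other two integrations.
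\end{remark}

\end{document}
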